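\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmext}{Theorem}
\renewcommand{\thethmext}{\Alph{thmext}}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\renewcommand{\bar}{\overline}
\renewcommand{\mod}[1]{\ ({\rm mod}\ #1)}

\title[The error term in the Titchmarsh divisor problem]{Sums of Kloosterman sums of varying level, and the error term in the Titchmarsh divisor problem}
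\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate $\sum_{n\le x}\Lambda(n)\tau(|n-h|)$ with error $O(x^{15/16+\ee})$ for $0<|h|\le x^{11/12}$, and with error $O(x^{19/20+\ee})$ in the whole range $0<|h|\le x$. Drappeau, and Assing, Blomer and Li, had obtained an unspecified power saving under the generalized Riemann hypothesis. We need only that Dirichlet $L$-functions have no zero with real part larger than $15/16$, which is contained in the recent proof of the quasi-Riemann hypothesis. The main step is an estimate for primes in progressions to moduli near $\sqrt x$ which uses no zero-free half-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The factorizations of two integers at a given distance are expected to be nearly independent. One tests this expectation on sums $\sum_{n\le x}f(n)g(n-h)$, where $f$ and $g$ are defined by means of prime factorization. Once the main term of such a sum is known, the questions are the size of the error and the range allowed for $h$. We consider both when $f$ is the von Mangoldt function $\Lambda$ and $g$ is the divisor function $\tau$.

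\subsection{The Titchmarsh divisor problem}

For an integer $h\ne0$, let
\[
\cT_h(x):=\sum_{n\le x,\ n\ne h}\Lambda(n)\tau(|n-h|),\qquad
c_h(s):=\prod_{p\mid h}\Big(1-\frac1{p^{1+s}}\Big)\prod_{p\nmid h}\Big(1+\frac1{(p-1)p^{1+s}}\Big).
\]
With $\gamma$ denoting Euler's constant, the expected main term is
\[
M_h(x):=\int_0^x\big\{c_h(0)(\log|t-h|+2\gamma)+2c_h'(0)\big\}\dd t.
\]
For fixed $h$, the relation $\cT_h(x)\sim M_h(x)$ is due to Titchmarsh~\cite{Ti} under the generalized Riemann hypothesis (GRH), and to Linnik~\cite{Li} unconditionally. Fouvry~\cite{Fo} and Bombieri, Friedlander and Iwaniec~\cite{BFI} saved an arbitrary power of $\log x$. Drappeau obtained a power saving under GRH for small $h$, and Assing, Blomer and Li made it uniform.

\begin{thmext}[{\cite[Theorem~1.1]{Dr}, \cite[Theorem~1.1]{ABL}}]\label{thm:A}
Under GRH, there exists $\delta>0$ such that $\cT_h(x)=M_h(x)+O(x^{1-\delta})$ for $0<|h|\le x$.
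\end{thmext}

Neither paper specifies $\delta$; see Tang~\cite{Ta} for further work on the exponent under GRH. The following result appeared in a recent preprint.

\begin{thmext}[OpenAI \cite{OA1}]\label{thm:B}
No Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$.
\end{thmext}

In~\cite{Dr}, GRH is applied only to characters of small conductor, and any zero-free half-plane can take its place. What remains is to find a good exponent.

\begin{theorem}\label{thm:main}
For $\ee>0$, $x\ge2$ and $0<|h|\le x$, we have
\[
\cT_h(x)=M_h(x)+O_\ee\big(x^{15/16+\ee}+x^{4/5+\ee}|h|^{3/20}\big).
\]
Thus the error is $O_\ee(x^{15/16+\ee})$ for $|h|\le x^{11/12}$, and $O_\ee(x^{19/20+\ee})$ in all cases.
\end{theorem}

Theorem~\ref{thm:B} enters once, in Lemma~\ref{lem:BV}, and only for $\Re s>15/16$. The alternative proof~\cite{OA2}, which gives the half-plane $\Re s>11/12$, is therefore sufficient, and so is GRH. The rest of the paper is independent of these preprints.

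Taking $h=1$ and summing by parts, or taking $h=x=N$, we obtain the following.

\begin{coro}
Let $C_1=\prod_p\big(1+\frac1{p(p-1)}\big)$ and $C_2=\sum_p\frac{\log p}{p^2-p+1}$. Then
\begin{align*}
\sum_{p\le x}\tau(p-1)&=C_1\{x+2(\gamma-C_2)\operatorname{li}(x)\}+O_\ee(x^{15/16+\ee}),\\
\sum_{n<N}\Lambda(n)\tau(N-n)&=N\{c_N(0)(\log N+2\gamma-1)+2c_N'(0)\}+O_\ee(N^{19/20+\ee}).
\end{align*}
\end{coro}

When $\tau$ is replaced by $\tau_k$ with $k\ge3$, the leading term was recently obtained by Hu, L\"u, Wang and Wu~\cite{HLWW}, following Walsh~\cite{Wa}. Their results have no power saving.

\subsection{Comparison with correlations of divisor functions}

The closest earlier work concerns $\sum_n\tau_k(n)\tau(n+h)$ for $k\ge4$. Topacogullari~\cite{To2} obtained the exponent $\max\{\frac{56}{57},1-\frac4{15k-9}\}$. For the smoothed sum with $h$ small, Lau~\cite{La} obtained $127/128$, and his estimate gives $15/16$ under the Ramanujan--Petersson and Selberg conjectures. Theorem~\ref{thm:main} reaches that conditional exponent for the primes, with a sharp cutoff and large shifts, and without either conjecture.

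We fall short of the expected error $O(x^{1/2+\ee})$, and also of the exponent $7/8$ suggested by Theorem~\ref{thm:B}. The obstacle is a product of four variables of size $x^{1/4}$. To do better there by the present method, one would need cancellation between the terms on the spectral side of the Kuznetsov formula.

\section{Overview}

Let $\psi(y;q,h)$ be the sum of $\Lambda(n)$ over $n\le y$ with $n\equiv h\mod q$. After opening $\tau$, one has to average $\psi(y;q,h)$ over $q$ up to about $\sqrt x$. We compare moduli of neighbouring sizes with each other, so that no main term arises.

\begin{theorem}\label{thm:AP}
Let $w$ be a fixed real smooth function with compact support in $(0,\infty)$, such that
\begin{equation}\label{eq:mean}
\int_0^\infty w(t)\frac{\dd t}t=0.
\end{equation}
Let $1/20\le\delta\le1/16$ and $H:=x^{(4-20\delta)/3}$. Uniformly for $x^{1/4}\le Q\le2x^{1/2}$, $y\le x$ and $0<|h|\le H$, we have
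\[
\sum_q w(q/Q)\psi(y;q,h)\ll_{\ee,w}x^{1-\delta+\ee}.
\]
\end{theorem}

Heath-Brown's identity leads to bilinear sums, and to sums with one or two long smooth variables. We divide the cases as in~\cite{La}. The bilinear sums are treated by the dispersion method, as in~\cite{BFI,Fo,Dr}; the closely related argument of~\cite{BV,To2,La} uses correlations of two divisor functions. The sums with two smooth variables are treated by the Kuznetsov formula, as in~\cite{To2}.

If the shorter variable of a bilinear sum has size $N$, we meet expressions of the shape
\begin{equation}\label{eq:model}
\sum_{n_1,n_2\asymp N}\frac1{n_1n_2}\sum_{\pi\text{ of level }n_1n_2}
(x/|h|)^{\vth_\pi}|\lambda_\pi(h)|\,|\lambda_\pi(n_1-n_2)|\,|L(\tfrac12,\pi)|^2,
\end{equation}
where $\pi$ runs over Maa{\ss} newforms and $\vth_\pi$ measures the failure of Selberg's conjecture. The extraction of $\lambda_\pi(h)$ follows~\cite{ABL}, where this factor is then bounded pointwise. Here we apply H\"older's inequality with exponents $2$, $6$ and $3$. The first two resulting sums are controlled by Weil's bound, as in the density theorems of Deshouillers and Iwaniec~\cite{DI,Iw}. The third is a sixth moment of $L$-functions averaged over the level, which we bound by means of Young's large sieve for rationals~\cite{Y2}. At the critical length $N=x^{1/4}$, nothing is lost. Averages over the level are used against exceptional eigenvalues, in other ways, in~\cite{DI,GM}.

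The sharp cutoff is split into weights supported on intervals of length $x/T$. These weights cost powers of $T$ in the Kuznetsov formula, but they also shorten the diagonal in the dispersion method. The gain is just enough to pay for the loss.

Section~\ref{sec:lemmas} contains preliminary lemmas, and Section~\ref{sec:spectral} the spectral estimates. The multilinear sums are bounded in Section~\ref{sec:convo}. Theorems~\ref{thm:AP} and~\ref{thm:main} are deduced in Section~\ref{sec:appl}.

\subsubsection*{Notations}

All parameters are bounded by fixed powers of $x$. We write $A\lesssim B$ for $A\ll_\ee x^\ee B$, where $\ee>0$ is arbitrarily small and may vary. A quantity is \emph{negligible} if it is $O_A(x^{-A})$ for all $A$. A \emph{test function} is a smooth function supported in a fixed compact subset of $(0,\infty)^j$, whose derivatives of each order are $\lesssim1$. We put $\e(t)=\e^{2\pi it}$ and $\widehat F(\xi)=\int F(t)\e(-\xi t)\dd t$. The notation $n\mid q^\infty$ means that every prime factor of $n$ divides $q$. For given $q$, the number of such $n\le x^{O(1)}$ is $\lesssim1$.

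\section{Lemmas}\label{sec:lemmas}

The first lemma accounts for the absence of main terms.

\begin{lemma}\label{lem:mean}
If $w$ is as in Theorem~\ref{thm:AP}, then $\sum_{(d,n)=1}w(d/C)/d\ll\tau(n)/C$ for $C>0$ and $n\ge1$.
\end{lemma}

\begin{proof}
The function $F(t)=w(t/C)/t$ has integral $0$ and total variation $O(1/C)$. Hence $\sum_dF(ed)\ll1/C$ for every $e$, and we conclude by M\"obius inversion.
\end{proof}

The next one describes the integrals produced by Poisson summation.

\begin{lemma}\label{lem:J}
Let $W$ be a test function, $D>0$, $u\in\bR$ and $\xi\ne0$. Then
\[
\int_0^\infty W(t/D)t^{-iu}\e(-\xi t)\frac{\dd t}t=|\xi|^{iu}I_u(\xi D),
\]
where $(z\partial_z)^jI_u(z)\lesssim(1+|z|)^{-1/2}$ for each $j\ge0$. These derivatives are negligible unless $1+|z|\lesssim1+|u|\lesssim1+|z|$.
\end{lemma}

\begin{proof}
The identity holds with $I_u(z)=\int W(t/|z|)t^{-iu}\e(-t\operatorname{sgn}z)\dd t/t$. Applying $z\partial_z$ replaces $W(t)$ by $-tW'(t)$, so we may take $j=0$. After rescaling, the phase is $u\log t+2\pi zt$ with $t\asymp1$. We use the second derivative test if $|u|\asymp|z|$, and repeated integration by parts otherwise.
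\end{proof}

Finally we dispose of small moduli. Let
\[
E(t;q):=\psi(t;q,h)-\mathbf 1_{(q,h)=1}\frac t{\varphi(q)}.
\]

\begin{lemma}\label{lem:BV}
For $0<|h|\le x$, we have $\sum_{q\le2x^{1/4}}\max_{t\le x}|E(t;q)|\lesssim x^{15/16}$.
\end{lemma}

\begin{proof}
Moduli not coprime to $h$ contribute $\lesssim x^{1/4}$. By the usual reduction to primitive characters~\cite[Chapter~28]{Da}, it suffices to bound
\[
\frac1R\sum_{R\le r<2R}\ \sideset{}{^*}\sum_{\chi\mod r}\max_{t\le x}\Big|\sum_{n\le t}\Lambda(n)\chi(n)-\mathbf 1_{r=1}t\Big|\qquad(1\le R\le2x^{1/4}).
\]
Vaughan's mean value theorem (\emph{loc.\ cit.}) gives $\lesssim x/R+x^{5/6}+x^{1/2}R$, which is enough for $R\ge x^{1/16}$.

For smaller $R$, we use the explicit formula truncated at height $x^{1/8}$. The truncation and the zeros with real part at most $1/2$ contribute $\lesssim Rx^{7/8}$. By~\cite[Theorem~12.2]{Mo}, our $L$-functions have in total $\lesssim(R^2U)^{3(1-\sigma)}$ zeros with real part at least $\sigma\ge1/2$ and height at most $U$. By Theorem~\ref{thm:B}, the remaining zeros therefore contribute
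\[
\lesssim\max_{1\le U\le x^{1/8}}\ \max_{1/2\le\sigma\le15/16}\frac{x^\sigma(R^2U)^{3(1-\sigma)}}{RU}\le x^{15/16}.
\]
Here the maximum is attained at $\sigma=15/16$, because $(R^2U)^3\le x$.
\end{proof}

\section{Sums of Kloosterman sums of varying level}\label{sec:spectral}

\subsection{Setting}

\subsubsection{The Kuznetsov formula}

Let $q=rs$ with $(r,s)=1$, and let $\chi$ be a character modulo $g_1$, where $g_1^2\mid r$. We work on $\Gamma_0(q)$ with nebentypus $\bar\chi^2$. At the cusp $\infty$ the scaling matrix is the identity. At the cusp $1/s$ we take the Atkin--Lehner matrix
\[
\frac1{\sqrt r}\begin{pmatrix}r&-\bar s\\ rs&1-s\bar s\end{pmatrix},\qquad s\bar s\equiv1\mod r.
\]
This is the matrix of~\cite[Lemma~4.3]{Dr} composed with the translation by $-\bar s/r$, which removes the additive character in that lemma.

The symbol $\sum_f$ denotes the sum over orthonormal bases of holomorphic and Maa{\ss} cusp forms, together with the integral over the Eisenstein spectrum. Let $t_f$ be the spectral parameter, with the convention $t_f=(k-1)/2$ for holomorphic forms of weight $k$. Then $\vth_f:=|\Im t_f|\le7/64$ by~\cite{Ki}. We write $\varrho_f(n)$ and $\varrho_f'(n)$ for the Fourier coefficients of~\cite[Section~4.1.2]{Dr} at $\infty$ and $1/s$, multiplied by $(n\Gamma(k))^{1/2}$ in the holomorphic case and by $(|n|/\cosh\pi t_f)^{1/2}$ otherwise.

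For $m\ge1$, $n\ne0$ and $\phi\in C_c^\infty(0,\infty)$, the Kuznetsov formula~\cite[Lemmas~4.3 and~4.5]{Dr} reads
\begin{equation}\label{eq:Kuz}
\sum_{(c,r)=1}\chi^2(c)\frac{S(m\bar r,n;sc)}{sc\sqrt r}\phi\Big(\frac{4\pi\sqrt{m|n|}}{sc\sqrt r}\Big)=\sum_f\widetilde\phi(f)\,\bar{\varrho_f(m)}\varrho_f'(n),
\end{equation}
where $\widetilde\phi(f)=\int\cK_f(y)\phi(y)\dd y/y$. For holomorphic forms, $\cK_f=4i^kJ_{k-1}$. Otherwise, with $t=t_f$, the kernel is $2\pi i(J_{2it}-J_{-2it})/\sinh\pi t$ if $n>0$, and $8\cosh(\pi t)K_{2it}$ if $n<0$.

The spectral large sieve~\cite[Proposition~4.7]{Dr} gives, for $T\ge1$,
\begin{equation}\label{eq:LS}
\sum_{|t_f|\le T}\Big|\sum_{n\le N}a_n\varrho_f(\pm n)\Big|^2\lesssim\Big(T^2+\frac{g_1^{1/2}N}q\Big)\sum_n|a_n|^2,
\end{equation}
and the same with $\varrho_f'$. For a single coefficient we use the following standard estimate.

\begin{lemma}\label{lem:density}
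If $g_1=1$, then for $n,T,X\ge1$ we have
\[
\sum_{|t_f|\le T}X^{2\vth_f}|\varrho_f(n)|^2\lesssim T^2+\frac{(n,q)^{1/2}(nX)^{1/2}}q.
\]
\end{lemma}

\begin{proof}
For bounded $X$ this is~\cite[Lemma~2.9]{To1}. For large $X$, apply~\eqref{eq:Kuz} with $r=1$, $s=q$, $m=n$ and $\phi(y)=W(Xy)$, where $W\ge0$ is a fixed non-zero test function. The two cusps then coincide. By Weil's bound, the left-hand side is $\lesssim(n,q)^{1/2}(nX)^{1/2}/q$. If $\vth_f=0$, then $\widetilde\phi(f)\ll(1+|t_f|)^{-3}\log X$ by~\cite[Lemma~4.4]{Dr}, so these terms are covered by the case $X=1$. If $\vth=\vth_f>0$, the kernel is $2\pi(J_{-2\vth}(y)-J_{2\vth}(y))/\sin\pi\vth$. This is $\gg y^{-2\vth}$ for small $y$, uniformly in $\vth$, so that $\widetilde\phi(f)\gg X^{2\vth_f}$.
\end{proof}

\subsubsection{Hecke eigenvalues}

We choose all bases to consist of eigenfunctions of the Hecke operators of index coprime to $q$. For the Eisenstein spectrum, see~\cite[Section~2.1]{BHM} or~\cite[Section~8]{Y1}. Then
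\begin{equation}\label{eq:Hecke}
\varrho_f(an)=\sum_{e\mid(a,n)}\mu(e)\bar\chi^2(e)\lambda_f(a/e)\varrho_f(n/e)\qquad((a,q)=1),
\end{equation}
and $|\lambda_f(a)|\le\tau(a)$ for holomorphic forms and Eisenstein series.

Let $\cN(q,T)$ be the set of Maa{\ss} newforms $\pi$ with trivial nebentypus, level $q_\pi\mid q$ and $|t_\pi|\le T$. Their eigenvalues $\lambda_\pi(n)$ are real. By~\cite{Iw,HL},
\begin{equation}\label{eq:res}
(qT)^{-\ee}\ll\operatorname*{Res}_{z=1}\sum_{(n,q)=1}\frac{\lambda_\pi(n)^2}{n^z}\le\operatorname*{Res}_{z=1}\sum_{n\ge1}\frac{\lambda_\pi(n)^2}{n^z}\ll(qT)^\ee.
\end{equation}
By the Rankin--Selberg method, for any Maa{\ss} cusp form $f$ of norm $1$ on $\Gamma_0(q)$, the residue of $\sum_{n\neq0}|\varrho_f(n)|^2|n|^{-z}$ at $z=1$ is an absolute constant divided by the index of $\Gamma_0(q)$. A newform normalized on $\Gamma_0(q)$ therefore has $|\varrho_f(1)|^2\gg(qT)^{-\ee}/q$. Put $\lambda_\pi^*(n):=\sum_{e\mid n}|\lambda_\pi(e)|$. Lemma~\ref{lem:density} yields
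\begin{equation}\label{eq:density}
\frac1q\sum_{\pi\in\cN(q,T)}X^{2\vth_\pi}\lambda_\pi^*(n)^2\lesssim T^2+\frac{(nX)^{1/2}}q\qquad((n,q)=1).
\end{equation}

\begin{lemma}\label{lem:newform}
To each Maa{\ss} cusp form $f$ of our basis with $|t_f|\le T$ corresponds some $\pi\in\cN(q,T)$ with $t_\pi=t_f$, and each $\pi$ occurs at most $\tau(q)$ times. For $n_0\mid q^\infty$ of either sign, and $n\ge1$ coprime to $q$, we have
\begin{gather*}
\varrho_f(n_0n)=\varrho_f(n_0)\bar\chi(n)\lambda_\pi(n),\qquad
\varrho_f'(n_0n)=\varrho_f'(n_0)\chi(n)\lambda_\pi(n),\\
|\varrho_f(n_0)|^2+|\varrho_f'(n_0)|^2\lesssim|n_0|/q.
\end{gather*}
\end{lemma}

\begin{proof}
Twist the newform underlying $f$ by $\chi$. Since $g_1^2\mid q$, the twist has level dividing $q$ and trivial nebentypus. Let $\pi$ be the associated newform, so that $\lambda_\pi(n)=\chi(n)\lambda_f(n)$. The bound $\tau(q)$ follows from multiplicity one. The $\varrho_f'$ are the coefficients at $\infty$ of the Atkin--Lehner transform of $f$, which has norm $1$ and eigenvalues $\chi^2(n)\lambda_f(n)$; see~\cite[Section~1]{AL}. This proves the two identities. They allow us to factor the Rankin--Selberg series, and~\eqref{eq:res} then gives $\sum_{n_0}|\varrho_f(n_0)|^2/|n_0|\lesssim1/q$. The same argument applies to $\varrho_f'$.
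\end{proof}

We set
\[
\cL_\pi:=\int_\bR\frac{|L(\frac12+iv,\pi)|}{(1+|v|)^{10}}\dd v,\qquad
\cM(q,T):=\frac1q\sum_{\pi\in\cN(q,T)}\cL_\pi^6.
\]
Removing the Euler factors at $p\mid q$ costs $O(q^\ee)$ on the critical line. By Mellin inversion, for any test function $W$ and any $Z>0$,
\begin{equation}\label{eq:smooth}
\sum_{(n,q)=1}\lambda_\pi(n)W(n/Z)\lesssim Z^{1/2}\cL_\pi.
\end{equation}

\subsection{Large sieve inequalities}

We need the following mean value.

\begin{prop}\label{prop:six}
For $Q,T\ge1$, we have $\sum_{q\le Q}\cM(q,T)\lesssim QT^2+Q^{1/2}T^3$.
\end{prop}

It is a consequence of a theorem of Young. For want of a reference, we include the deduction.

\begin{thmext}[{\cite[Theorem~1.3]{Y2}}]\label{thm:C}
For $Q,A\ge1$ and complex numbers $\alpha_{c,d}$, indexed by coprime positive integers with $cd\le A$,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\mod q}\Big|\sum_{c,d}\alpha_{c,d}\chi(c)\bar\chi(d)\Big|^2\ll_\ee(Q^2+A)^{1+\ee}\sum_{c,d}|\alpha_{c,d}|^2.
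\]
\end{thmext}

Let $\bP_q=\bP^1(\bZ/q\bZ)$, with the uniform probability measure. Call a function on $\bP_q$ \emph{primitive} if, for every proper divisor $q'$ of $q$, it has sum zero on each fibre of $\bP_q\to\bP_{q'}$.

\begin{lemma}\label{lem:P1}
For $q\le Q$, let $\phi_q$ be a primitive function on $\bP_q$. If $v$ runs over the primitive vectors of $\bZ^2$ inside an ellipse of area $A$ centred at $0$, then
\[
\sum_v\Big|\sum_{q\le Q}\phi_q(v)\Big|^2\lesssim(Q^2+A)\sum_{q\le Q}\|\phi_q\|^2.
\]
\end{lemma}

\begin{proof}
The statement is invariant under $SL_2(\bZ)$. After Gauss reduction of the ellipse, all the vectors $v=(c,d)$ satisfy $|cd|\ll A$. The at most four vectors with $cd=0$ are handled by Cauchy--Schwarz, since $\sum_{q\le Q}|\bP_q|\ll Q^2$.

Divide $\bP_q$ into strata according to $e_1=(c,q)$ and $e_2=(d,q)$. Write $c=e_1c'$, $d=e_2d'$ and $q=e_1e_2k$. The map $(c:d)\mapsto c'\bar{d'}$ identifies the stratum with $(\bZ/k\bZ)^\times$, and there we expand
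\[
\phi_q(v)=\sum_{\chi\mod k}b_q(e_1,e_2,\chi)\chi(c')\bar\chi(d').
\]
With $\ell=k/\operatorname{cond}(\chi)$, we claim that
\begin{equation}\label{eq:strata}
\sum_{e_1,e_2,\chi}\frac\ell{e_1e_2}|b_q(e_1,e_2,\chi)|^2\ll q^\ee\|\phi_q\|^2.
\end{equation}
The space of primitive functions is a tensor product over the prime powers in $q$. So is the map $\phi_q\mapsto b_q$, up to factors of modulus $1$. It is thus enough to prove~\eqref{eq:strata} for $q=p^j$, with an absolute constant.

Each stratum has measure at least $1/(3e_1e_2)$, so Parseval's identity handles the terms with $\ell=1$. If $p^2\mid k$, the classes modulo $k/p$ in the stratum are fibres of $\bP_q\to\bP_{q/p}$, so only primitive $\chi$ occur. If $k=p$, the stratum is a fibre with at most two points removed. The coefficient of the principal character then satisfies $|b_q|^2\le2|\bP_q|\|\phi_q\|^2/(p-1)^2$, and its weight is $p^2/q$. There are at most two such strata, and~\eqref{eq:strata} follows.

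Given $e_1\mid c$ and $e_2\mid d$, the vector $v$ lies in the stratum $(e_1,e_2)$ of $\bP_{e_1e_2k}$ exactly when $(c'd',k)=1$. By Cauchy--Schwarz, for $cd\ne0$,
\[
\Big|\sum_q\phi_q(v)\Big|^2\lesssim\sum_{e_1\mid c,\ e_2\mid d}\ \sum_{\ell\le Q}\ell\,\Big|\sum_{k^*\le Q/(e_1e_2\ell)}\ \sideset{}{^*}\sum_{\chi\mod{k^*}}b_{e_1e_2\ell k^*}(e_1,e_2,\chi)\chi(c')\bar\chi(d')\Big|^2.
\]
Fix $e_1,e_2,\ell$ and the signs of $c,d$, and sum over $|c'd'|\ll A/(e_1e_2)$. The dual form of Theorem~\ref{thm:C} applies with a constant $\lesssim(Q^2+A)/(e_1e_2)$. We conclude by~\eqref{eq:strata}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Let $\pi$ run over the Maa{\ss} newforms with trivial nebentypus, $q_\pi\le Q$ and $|t_\pi|\le T$. We first show that, for all complex $c_\pi$,
\begin{equation}\label{eq:dual}
\sum_{N/2<n\le N}\Big|\sum_\pi c_\pi\lambda_\pi(n)\Big|^2\lesssim(Q^2T^2+N)\sum_\pi|c_\pi|^2.
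\end{equation}
In $G=PSL_2(\bR)$, put
\[
\mathsf g(u,y,v)=\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}.
\]
The Haar measure in these coordinates is $y^{-2}\dd u\dd y\dd v$.

We use the Kirillov model, as in~\cite[Section~2]{BH}. For $W\in C_c^\infty(0,\infty)$, the representation of $G$ generated by $\pi$ contains a smooth function $\varphi_{\pi,W}$ on $\Gamma_0(q_\pi)\backslash G$ such that
\[
\varphi_{\pi,W}(\mathsf g(u,y,0))=\sum_{n\ge1}\frac{\lambda_\pi(n)}{\sqrt n}W(ny)\e(nu).
\]
By the Rankin--Selberg method and~\eqref{eq:res}, its norm for the probability measure satisfies $\|\varphi_{\pi,W}\|^2\lesssim\int|W|^2\dd y/y$. The Casimir equation shows that the Lie derivative $\partial_v\varphi_{\pi,W}$ equals $\varphi_{\pi,W_\pi}$, where
\[
W_\pi(y)=-\frac{y^2W''(y)+(\frac14+t_\pi^2)W(y)}{2\pi iy}.
\]
Fix $W$ equal to $1$ on $[1/2,2]$. Then $\varphi_{\pi,W}$ and $T^{-2}\partial_v\varphi_{\pi,W}$ both have norm $\lesssim1$.

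Let $\Phi=\sum_\pi c_\pi\varphi_{\pi,W}$, and let $\Omega\subset G$ be given by $0\le u<1$, $1\le Ny\le2$ and $0\le v\le T^{-2}$. By Parseval's identity in $u$ and Sobolev's inequality in $v$, the left-hand side of~\eqref{eq:dual} is
\begin{equation}\label{eq:Sob}
\ll T^2\int_\Omega\big(|\Phi|^2+|T^{-2}\partial_v\Phi|^2\big).
\end{equation}
If $\mathcal F$ is a fundamental domain for $PSL_2(\bZ)$ in $G$, then
\[
\int_\Omega|\Phi|^2=\int_{\mathcal F}\ \sum_{\sigma\in PSL_2(\bZ),\ \sigma\mathsf g\in\Omega}|\Phi(\sigma\mathsf g)|^2\dd\mathsf g.
\]
The bottom row of $\mathsf g(u,y,v)$ is $y^{-1/2}(v,1)$. For fixed $\mathsf g$, the matrices $\sigma$ above therefore have their bottom rows in an ellipse of area $O(N/T^2)$. These rows are distinct, since $0\le u<1$.

Let $\Phi_q$ be the part of $\Phi$ with $q_\pi=q$. Then $\Phi_q(\sigma\mathsf g)$ depends only on the bottom row of $\sigma$ as a point of $\bP_q$. It is a primitive function of that point, because the trace of a newform to a lower level vanishes and traces commute with the action of $G$. Applying Lemma~\ref{lem:P1} and integrating over $\mathcal F$, we obtain
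\[
\int_\Omega|\Phi|^2\lesssim(Q^2+N/T^2)\sum_q\|\Phi_q\|^2\lesssim(Q^2+N/T^2)\sum_\pi|c_\pi|^2.
\]
The second term of~\eqref{eq:Sob} is bounded in the same way. This proves~\eqref{eq:dual}.

Now let $Z=x^\ee Q^{1/2}(T+|v|)$. The approximate functional equation~\cite[Theorem~5.3]{IK}, with its weight written as a Mellin integral, gives
\[
L(\tfrac12+iv,\pi)\lesssim1+\int_\bR\e^{-v'^2/2}|P_\pi(v+v')|\dd v',\qquad P_\pi(t):=\sum_{n\le Z}\frac{\lambda_\pi(n)}{n^{1/2+\ee+it}}.
\]
By the Hecke relations,
\[
P_\pi(t)^3=\sum_{d\le Z^{3/2},\ (d,q_\pi)=1}\frac1d\sum_{n\le Z^3}\frac{b_{d,t}(n)\lambda_\pi(n)}{\sqrt n},
\]
where $b_{d,t}(n)\ll Z^\ee$ is independent of $\pi$. The dual of~\eqref{eq:dual} yields $\sum_\pi|P_\pi(t)|^6\lesssim Q^2T^2+Z^3$. By H\"older's inequality, and the convexity bound for very large $|v|$, we get $\sum_\pi\cL_\pi^6\lesssim Q^2T^2+Q^{3/2}T^3$. Finally $\sum_{q\le Q}\cM(q,T)\lesssim\sum_\pi\cL_\pi^6/q_\pi$, and we split $q_\pi$ dyadically.
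\end{proof}

\subsection{Kloosterman sums with oscillating weights}

\begin{prop}\label{prop:osc}
Let $r,s,\chi$ be as above, let $a\ge1$ be an integer, and let $(m,n)$ stand either for $(ak,\pm l)$ or for $(a,\pm kl)$. Let $K_1,K_2,C\gg1$ and $\kappa,T\ge1$, and suppose that
\[
Y:=\frac{\sqrt{aK_1K_2}}{sC\sqrt r}\lesssim T.
\]
Let $\Xi(u)$ be supported in $\kappa\le1+|u|\lesssim T$, with $\|\Xi\|_2\lesssim1$. Let $F_u$ be test functions of three variables, uniformly in $u$, and let $|\alpha_k|,|\beta_l|\le1$. Then, up to a negligible error,
\begin{multline*}
\sum_{k,l\ge1}\alpha_k\beta_l\sum_{(c,r)=1}\chi^2(c)S(m\bar r,n;sc)\int\Xi(u)\Big(\frac{kl}{c^2}\Big)^{iu}F_u\Big(\frac k{K_1},\frac l{K_2},\frac cC\Big)\dd u\\
\lesssim sC\sqrt r\sum_{|t_f|\lesssim T}\frac{(\kappa/Y)^{2\vth_f}}{(\kappa+|t_f|)^{1/2}}\Big|\sum_{k,l}\alpha_k\beta_lW_1\Big(\frac k{K_1}\Big)W_2\Big(\frac l{K_2}\Big)\bar{\varrho_f(m)}\varrho_f'(n)\Big|
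\end{multline*}
for some test functions $W_1$ and $W_2$.
\end{prop}

\begin{proof}
Put $y=4\pi\sqrt{akl}/(sc\sqrt r)$. Then $(kl/c^2)^{iu}$ is $y^{2iu}$ times a unimodular function of $u$, and $(c/C)F_u$ is a test function of $(k/K_1,l/K_2,y/Y)$. We separate these three variables by Mellin inversion, truncate the integrals at height $x^\ee$, and absorb the Mellin transform into $\Xi$. We may then apply~\eqref{eq:Kuz} with
\[
\phi(y)=W(y/Y)\int\Xi(u)y^{2iu}\dd u,
\]
where $W$ is a test function. It remains to bound $\widetilde\phi(f)$.

The kernel $\cK_f$ is an eigenfunction of one of the operators $(y\partial_y)^2\pm y^2$, with eigenvalue $\pm4t_f^2$. Each application of this operator to $\phi$ costs a factor $\lesssim T^2$. By repeated integration by parts and~\eqref{eq:LS}, we may restrict to $|t_f|\lesssim T$.

Let $z=\sigma+iv$ with $\vth_f<\sigma<1/4$. Up to a bounded factor, $\int\cK_f(y)y^{2z}\dd y/y$ is one of
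\[
\cos(\pi z)\Gamma(z+it_f)\Gamma(z-it_f),\qquad\cosh(\pi t_f)\Gamma(z+it_f)\Gamma(z-it_f),\qquad\frac{\Gamma(t_f+z)}{\Gamma(t_f+1-z)}.
\]
By Stirling's formula, each is $\ll\{(1+|v+t_f|)(1+|v-t_f|)\}^{\sigma-1/2}$. Take $\sigma=\vth_f+\ee$. Mellin inversion of $W$, followed by Cauchy--Schwarz, gives
\[
|\widetilde\phi(f)|^2\lesssim Y^{-4\sigma}\int_{1+|u|\ge\kappa}\{(1+|u+t_f|)(1+|u-t_f|)\}^{2\sigma-1}\dd u\ll Y^{-4\sigma}(\kappa+|t_f|)^{4\sigma-1}.
\]
Since $|t_f|\le1$ whenever $\vth_f>0$, this is the required bound.
\end{proof}

\section{Convolutions in arithmetic progressions}\label{sec:convo}

Throughout this section, $w,\delta,H,Q,h$ are as in Theorem~\ref{thm:AP}, so that $x^{11/12}\le H\le x$. Let
\[
\Delta(n):=\sum_{q\mid n}w(q/Q).
\]
We have $\Delta(n)\lesssim1$ for $n\ne0$, and $\Delta(0)\ll Q$. We are also given parameters
\begin{equation}\label{eq:V}
x^{1-\delta}\le L\le x_0\le x,\qquad T:=x/L\le x^\delta,
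\end{equation}
and a real smooth function $V$ with $V^{(j)}\ll_jL^{-j}$, supported in an interval of length $O(L)$ on which $t\asymp x_0$. By Mellin inversion,
\begin{equation}\label{eq:VMellin}
V(t)=\int_\bR V^*(u)t^{-iu}\dd u,\qquad V^*(u)\ll_A\frac L{x_0}\Big(1+\frac{|u|L}{x_0}\Big)^{-A}.
\end{equation}

\subsection{The dispersion estimate}

\begin{prop}\label{prop:disp}
Let $1\le N\ll x^{1/4}$. Suppose that $\beta_n\lesssim1$ is supported on the integers $N<n\le2N$ coprime to $h$. Then
\[
\sum_m\Big|\sum_n\beta_nV(mn)\Delta(mn-h)\Big|^2\lesssim L+\Big(1+\frac TN\Big)^{1/3}\big(x^{1/2}N^{5/2}T+x^{3/4}N^{3/2}T^{1/2}\big).
\]
\end{prop}

The proof occupies the rest of this subsection. We bound the sum over $n_1,n_2$ of $|\cS|$, where
\[
\cS:=\sum_mU(m)\Delta(mn_1-h)\Delta(mn_2-h),\qquad U(m):=V(mn_1)V(mn_2).
\]

\subsubsection{First reductions}

Let $g=(n_1,n_2)$, and let $g_i$ be the largest divisor of $n_i$ with $g_i\mid g^\infty$. Thus $g=(g_1,g_2)$, and each $g$ gives rise to $\lesssim1$ pairs $(g_1,g_2)$.

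If $[g_1,g_2]>N$, there are at most $4N^2/(g_1g_2)\le4N/g$ corresponding pairs $(n_1,n_2)$. In total there are $\lesssim N$ such pairs, and they include the diagonal. Since $n_i>1$ is coprime to $h$, we have $mn_i\ne h$, and so $\cS\lesssim L/N$. These pairs contribute $\lesssim L$.

By symmetry, we assume from now on that $[g_1,g_2]\le N$ and $g_1\le g_2$. Put
\[
\rho=\frac{g_1}g,\qquad s=\frac{n_1}{g_1},\qquad r=g_1\rho n_2,\qquad q=rs=\rho n_1n_2,\qquad D=\frac N{|n_1-n_2|}.
\]
Then $(r,s)=1$ and $g_1^2\mid r$. Write $|n_1-n_2|=gb_0b_1$, where $b_0\mid g^\infty$ and $(b_1,g)=1$. Note that $(hb_1,q)=1$.

\subsubsection{Poisson summation}

Open both factors $\Delta$, and write the two moduli as $q_0d$ and $q_0c$ with $(c,d)=1$. The congruences $mn_1\equiv h\mod{q_0d}$ and $mn_2\equiv h\mod{q_0c}$ have a common solution exactly when
\[
(q_0,n_1n_2)=(d,n_1)=(c,n_2)=1,\qquad q_0\mid hb_1.
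\]
There are $\lesssim1$ values of $q_0$. We fix one, and set
\[
C=\frac Q{q_0},\qquad a=\frac{h(n_1-n_2)}{gq_0}.
\]
Thus $|a|=b_0a_1$ with $a_1\mid hb_1$.

Let $m_0\mod{q_0cd}$ be the solution, and let $j=(n_1m_0-h)/(q_0d)$. Then $q_0dj\equiv-h\mod{g_1}$. The identity $n_2q_0dj=n_1(n_2m_0-h)+h(n_1-n_2)$ shows that $(n_2/g)dj\equiv a\mod{sc}$. As $(g_1,sc)=1$, we get
\[
\frac{m_0}{q_0cd}=\frac h{n_1q_0cd}+\frac j{g_1sc}\equiv\frac h{n_1q_0cd}+a\frac{\bar{\rho n_2d}}{sc}-h\frac{\bar{q_0scd}}{g_1}\mod1.
\]
Let $\Phi(\xi)=\widehat U(\xi)\e(\xi h/n_1)$. By Poisson summation in $m$, the contribution of $q_0$ to $\cS$ is
\begin{equation}\label{eq:P1}
\sum_k\sum_{(c,r)=1}\ \sum_{(d,n_1c)=1}\frac{w(c/C)w(d/C)}{q_0cd}\Phi\Big(\frac k{q_0cd}\Big)\e\Big(ak\frac{\bar{\rho n_2d}}{sc}-hk\frac{\bar{q_0scd}}{g_1}\Big).
\end{equation}
Since $m-h/n_1\ll x/N$ on the support of $U$, we have
\begin{equation}\label{eq:Phi}
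(\xi\partial_\xi)^j\Phi(\xi)\ll_{j,A}\frac LNT^j\Big(1+\frac{|\xi|L}N\Big)^{-A}.
\end{equation}
We may therefore assume that $|k|\lesssim K$, where $K:=q_0C^2N/L\ll NT$. By Lemma~\ref{lem:mean} applied to $d$, the term $k=0$ is $\lesssim L/(NQ)$.

For $k\ne0$, we apply Poisson summation to $d$ modulo $n_1c=g_1sc$. With $\lambda\equiv-h\bar{q_0s^2}\mod{g_1}$, these terms of~\eqref{eq:P1} become
\begin{equation}\label{eq:P2}
\sum_{k\ne0}\sum_l\sum_{(c,r)=1}\frac{w(c/C)}{q_0n_1c^2}S(ak\bar r,l;sc)S(\lambda\bar c^2k,l;g_1)\,\mathcal I(k,l,c),
\end{equation}
where
\[
\mathcal I(k,l,c):=\int_0^\infty\Phi\Big(\frac k{q_0ct}\Big)w\Big(\frac tC\Big)\e\Big(-\frac{lt}{n_1c}\Big)\frac{\dd t}t.
\]
When $l=0$ we have two Ramanujan sums. Their product is at most $(k,n_1)(ak,c)$, because $(a,s)=1$. These terms contribute $\lesssim KL/(q_0N^2C)\le Q/N$. Summed over all $n_1,n_2$, the zero frequencies give $\lesssim LN/Q+NQ\ll L$.

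\subsubsection{Applying the Kuznetsov formula}

Let $G_\chi(n)=\sum_{y\mod{g_1}}\chi(y)\e(ny/g_1)$. By orthogonality,
\[
S(\lambda\bar c^2k,l;g_1)=\frac1{\varphi(g_1)}\sum_{\chi\mod{g_1}}\bar\chi(\lambda)\chi^2(c)G_\chi(k)G_\chi(l).
\]
We have $G_\chi(n_0n)=G_\chi(n_0)\bar\chi(n)$ for $(n,g_1)=1$, so $|G_\chi(n)|$ depends only on $(n,g_1)$. Also $\sum_\chi|G_\chi(n)|^2=\varphi(g_1)^2$. Hence $G_\chi^*:=\max_n|G_\chi(n)|$ satisfies
\begin{equation}\label{eq:Gauss}
\frac1{\varphi(g_1)}\sum_\chi(G_\chi^*)^2\lesssim g_1.
\end{equation}

Fix the signs of $k$ and $l$, and localize smoothly to $|k|\asymp K_1$ and $|l|\asymp K_2$. On the resulting range of $\xi$, Mellin inversion and~\eqref{eq:Phi} give $\Phi(\xi)=(L/N)\int\Xi(u)|\xi|^{iu}\dd u$, where $\|\Xi\|_2\ll1$ and we may restrict to $|u|\lesssim T$. By Lemma~\ref{lem:J},
\[
\mathcal I(k,l,c)=\frac LN\int\Xi(u)\Big(\frac{|kl|}{q_0n_1c^2}\Big)^{iu}I_u\Big(\frac{lC}{n_1c}\Big)\dd u.
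\]
The last factor and its logarithmic derivatives are $\lesssim(1+K_2/N)^{-1/2}$, and we may assume that $K_2\lesssim NT$. Put
\[
\eta:=\frac{K_1}K\min\Big\{1,\frac{K_2}N\Big\}\lesssim1.
\]

We apply Proposition~\ref{prop:osc} with $\kappa=1$, using $S(ak\bar r,l;sc)=S(|ak|\bar r,\pm|l|;sc)$. Since $s^2r\asymp N^3/g$, we find
\[
Y^2\asymp\frac{|h|}{LD}\cdot\frac{K_1}K\cdot\frac{K_2}N.
\]
Thus $Y\lesssim T$, as required, and $X:=1+Y^{-2}$ satisfies $|h|X\lesssim xD/\eta$. Moreover,
\[
\frac{g_1}{q_0NC^2}\cdot\frac LN\Big(1+\frac{K_2}N\Big)^{-1/2}\cdot sC\sqrt r\cdot\sqrt{K_1K_2}\ll g^{1/2}\rho\,(\eta LN)^{1/2}.
\]
In view of~\eqref{eq:Gauss}, the part of~\eqref{eq:P2} under consideration is, for some $\chi$,
\begin{equation}\label{eq:Sigma}
\lesssim g^{1/2}\rho\,(\eta LN)^{1/2}\,\Sigma,\qquad\Sigma:=\sum_{|t_f|\lesssim T}\frac{X^{\vth_f}|A_fB_f|}{(1+|t_f|)^{1/2}},
\end{equation}
where, with some choice of signs,
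\begin{align*}
A_f&=K_1^{-1/2}\sum_{k\ge1}\frac{G_\chi(\pm k)}{G_\chi^*}W_1\Big(\frac k{K_1}\Big)\bar{\varrho_f(a_1b_0k)},\\
B_f&=K_2^{-1/2}\sum_{l\ge1}\frac{G_\chi(\pm l)}{G_\chi^*}W_2\Big(\frac l{K_2}\Big)\varrho_f'(\pm l).
\end{align*}

For holomorphic forms and Eisenstein series, we remove $a_1$ by~\eqref{eq:Hecke} at a cost $\lesssim1$. The remaining sums have length $\lesssim b_0NT\le N^2T/g$, while $q\ge N^2g_1/g$. By Cauchy--Schwarz and~\eqref{eq:LS}, these forms contribute to $\Sigma$
\begin{equation}\label{eq:holo}
\lesssim\max_{1\le T'\lesssim T}T'^{-1/2}(T'^2+T)\lesssim T^{3/2}.
\end{equation}

For a Maa{\ss} cusp form, write $k=k_0k'$ and $l=l_0l'$, where $k_0l_0\mid q^\infty$ and $(k'l',q)=1$. There are $\lesssim1$ choices of $k_0,l_0$. The factors $\bar\chi(k')$ and $\bar\chi(l')$ from the Gauss sums cancel the characters in Lemma~\ref{lem:newform}. We are left with smooth sums of $\lambda_\pi(a_1k')$ and of $\lambda_\pi(l')$. The Hecke relations, \eqref{eq:smooth} and the last bound of Lemma~\ref{lem:newform} give
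\[
A_f\lesssim(b_0/q)^{1/2}\lambda_\pi^*(a_1)\cL_\pi,\qquad B_f\lesssim q^{-1/2}\cL_\pi.
\]
The Hecke relations also show that $\lambda_\pi^*(a_1)\lesssim\lambda_\pi^*(|h|)\lambda_\pi^*(b_1)$ and $\lambda_\pi^*(b_1)^3\lesssim\lambda_\pi^*(b_1^3)$. This is the situation described in~\eqref{eq:model}. By H\"older's inequality, with $\pi$ running over $\cN(q,x^\ee T)$, the Maa{\ss} cusp forms contribute to $\Sigma$
\[
\lesssim b_0^{1/2}\Big(\frac1q\sum_\pi\frac{X^{2\vth_\pi}\lambda_\pi^*(|h|)^2}{1+|t_\pi|}\Big)^{1/2}\Big(\frac1q\sum_\pi\lambda_\pi^*(b_1^3)^2\Big)^{1/6}\cM(q,x^\ee T)^{1/3}.
\]
By~\eqref{eq:density}, the first bracket is $\lesssim T+(xD/\eta)^{1/2}N^{-2}$. The second is $\lesssim T^2$, since $b_1\le N$ and $q\ge N^2$. We combine this with~\eqref{eq:Sigma} and~\eqref{eq:holo}. Apart from the zero frequencies,
\begin{equation}\label{eq:pair}
\cS\lesssim g^{1/2}\rho\,(LN)^{1/2}\Big\{T^{3/2}+b_0^{1/2}D^{1/4}\Big(T^{1/2}+\frac{x^{1/4}}N\Big)T^{1/3}\cM(q,x^\ee T)^{1/3}\Big\}.
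\end{equation}

\subsubsection{Summing over the levels}

Each level $q=\rho n_1n_2$ comes from $\lesssim1$ pairs. Splitting $\rho$ dyadically and using Proposition~\ref{prop:six}, we get
\begin{equation}\label{eq:sumM}
\sum_{n_1,n_2}\rho^{-1}\cM(q,x^\ee T)\lesssim N^2T^2(1+T/N).
\end{equation}
Next fix $g_1,g_2,b_0$. The difference $n_1-n_2$ is a non-zero multiple of $gb_0$ of size at most $N$. Given this difference, $n_1$ is determined modulo $[g_1,g_2]\le N$. The sum of $D^{3/8}$ over these pairs is therefore
\[
\ll\frac N{gb_0}\cdot\frac N{[g_1,g_2]}\le\frac{N^2}{g^2\rho^2b_0},
\]
where we used $g_1\le g_2$. Each $g$ gives rise to $\lesssim1$ triples $(g_1,g_2,b_0)$, so
\begin{equation}\label{eq:sumg}
\sum_{n_1,n_2}\big(g^{1/2}\rho^{4/3}b_0^{1/2}D^{1/4}\big)^{3/2}\lesssim N^2\sum_gg^{-5/4}\ll N^2.
\end{equation}
In particular $\sum_{n_1,n_2}g^{1/2}\rho\lesssim N^2$. We sum~\eqref{eq:pair} using H\"older's inequality, \eqref{eq:sumM} and~\eqref{eq:sumg}, and obtain
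\[
\lesssim L^{1/2}N^{5/2}T\Big(1+\frac TN\Big)^{1/3}\Big(T^{1/2}+\frac{x^{1/4}}N\Big).
\]
Since $LT=x$, Proposition~\ref{prop:disp} follows. \qed

\subsection{Bilinear sums}

\begin{coro}\label{cor:II}
Let $x^{2\delta}/T\le N\ll x^{1/4}$ and $\alpha_m,\beta_n\lesssim1$. Then
\[
\sum_m\sum_{n\asymp N}\alpha_m\beta_nV(mn)\Delta(mn-h)\lesssim x^{1-\delta}.
\]
\end{coro}

\begin{proof}
Note that $N\ge x^\delta\ge T$. Write $n=n_0n'$ with $n_0\mid h^\infty$ and $(n',h)=1$, and fix one of the $\lesssim1$ values of $n_0$. The terms with $n'=1$ contribute $\lesssim x/N+Q\ll x^{1-\delta}$.

For the other terms, we apply Cauchy--Schwarz over $m\asymp x_0/N$, extend $mn_0$ to all integers by positivity, and split $n'$ dyadically. The bound of Proposition~\ref{prop:disp} increases with $N$, so these terms contribute
\begin{equation}\label{eq:II}
\lesssim(x_0/N)^{1/2}\big(L+x^{1/2}N^{5/2}T+x^{3/4}N^{3/2}T^{1/2}\big)^{1/2}.
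\end{equation}
If $N\le x^{1/8}$, then since $T\le x^{1/16}$, this is
\[
\ll x(NT)^{-1/2}+x^{3/4}N^{3/4}T^{1/2}+x^{7/8}N^{1/4}T^{1/4}\ll x^{1-\delta}+x^{7/8}+x^{59/64}.
\]
If $N>x^{1/8}$, we first write $V(t)=W(t/x_0)\int V^*(u)t^{-iu}\dd u$, for a suitable fixed test function $W$. By~\eqref{eq:VMellin} we have $\|V^*\|_1\ll1$, and $(mn)^{-iu}$ can be absorbed into the coefficients. So~\eqref{eq:II} holds with $L$ and $T$ replaced by $x_0$ and $x/x_0$. This gives
\[
\ll xN^{-1/2}+x^{3/4}N^{3/4}+x^{7/8}N^{1/4}\ll x^{15/16}.\qedhere
\]
\end{proof}

\subsection{Sums with smooth variables}

\begin{prop}\label{prop:I}
Let $V_1,V_2$ be test functions. For $R,B\ge1$,
\begin{equation}\label{eq:I1}
\sum_{m\asymp R}\Big|\sum_bV_1(b/B)V(mb)\Delta(mb-h)\Big|\lesssim x/Q+RQ.
\end{equation}
If $R\ll x^{(1+4\delta)/3}T^{-2/3}$ and $B_1,B_2\ge x^{1/4}$, then
\begin{equation}\label{eq:I2}
\sum_{m\asymp R}\Big|\sum_{b_1,b_2}V_1(b_1/B_1)V_2(b_2/B_2)V(mb_1b_2)\Delta(mb_1b_2-h)\Big|\lesssim x^{1-\delta}.
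\end{equation}
\end{prop}

\begin{proof}
Open $\Delta$. The greatest common divisor $e_0$ of $m$ and the modulus must divide $h$, so we may fix it. Write the modulus as $e_0c$, and put
\[
m=e_0r,\qquad h=e_0h',\qquad R=e_0R',\qquad Q=e_0Q'.
\]
Then $(c,r)=1$, and the weight of $c$ is $w(c/Q')$.

In~\eqref{eq:I1}, the sum over $b\equiv h'\bar r\mod c$ equals $c^{-1}\int V_1(t/B)V(mt)\dd t$, up to an error $\lesssim1$. The integral is $\lesssim L/R$. By Lemma~\ref{lem:mean}, the total is $\lesssim R'(L/(RQ')+Q')$, which proves~\eqref{eq:I1}.

\medskip\noindent\emph{Poisson summation.}
For~\eqref{eq:I2} we may assume that $RB_1B_2\asymp x_0$. Let $F(b_1,b_2)$ be the product of the three weights. Detecting the congruence by additive characters, one finds for all integers $n$ that
\[
\sum_{\substack{b_1,b_2\mod c\\ b_1b_2\equiv n\mod c}}\e\Big(\frac{kb_1+lb_2}c\Big)=\sum_{e\mid(k,l,c)}e\,S\Big(n,\frac{kl}{e^2};\frac ce\Big).
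\]
Apply Poisson summation in $b_1,b_2$, and replace $(c,k,l)$ by $(ec,ek,el)$. The inner sum becomes
\begin{equation}\label{eq:I2P}
\sum_{(c,r)=1}\frac{w_r(c)}{c^2}\sum_{k,l}S(h'\bar r,kl;c)\widehat F\Big(\frac kc,\frac lc\Big),\qquad w_r(c):=\sum_{(e,r)=1}\frac{w(ec/Q')}e.
\end{equation}
The function $w_r$ is supported on $c\ll Q'$, and $(c\partial_c)^jw_r\ll_j1$. By Lemma~\ref{lem:mean}, we also have $w_r(c)\lesssim c/Q'$.

Substituting $t=mb_1b_2$, we see that $\int F\dd b_2$ is $L/(RB_1)$ times a test function of $b_1/B_1$. Hence $\sum_k|\widehat F(k/c,0)|\lesssim(L/R)(1+c/B_1)$, and similarly for the other variable. Since $|S(h'\bar r,0;c)|\le(h,c)$, the terms with $kl=0$ contribute in total $\lesssim L(1/Q+1/B_1+1/B_2)\ll x^{3/4}$.

For the other terms, fix the signs and localize smoothly to $|k|\asymp K_1$, $|l|\asymp K_2$ and $c\asymp C\ll Q'$. Insert~\eqref{eq:VMellin}, and restrict to $\kappa\le1+|u|<2\kappa$. Here $\kappa\lesssim x_0/L\le T$ and $\|V^*\|_2\ll(L/x_0)^{1/2}$. By Lemma~\ref{lem:J}, the corresponding part of $\widehat F(k/c,l/c)$ is
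\[
B_1B_2\int V^*(u)\Big(\frac{|kl|}{mc^2}\Big)^{iu}I_{1,u}\Big(\frac{kB_1}c\Big)I_{2,u}\Big(\frac{lB_2}c\Big)\dd u.
\]
The product of the last two factors, and its logarithmic derivatives, are $\lesssim1/\kappa$. We may also assume that
\[
z:=(K_1K_2B_1B_2)^{1/2}/C\lesssim\kappa.
\]

We apply Proposition~\ref{prop:osc} with $s=g_1=1$ and the pair $(|h'|,\pm kl)$. We have
\[
Y\asymp z(|h|/x_0)^{1/2}\lesssim T,\qquad K_1K_2/r\ll z^2x/x_0\lesssim\kappa T.
\]
The factor in front of the spectral sum is
\[
\frac{B_1B_2}{\kappa C^2}\Big(\frac L{x_0}\Big)^{1/2}\cdot C\sqrt r\cdot\sqrt{K_1K_2}\ll L^{1/2}\frac z\kappa,
\]
and $(z/\kappa)(\kappa/Y)^{2\vth_f}\lesssim(x/|h|)^{\vth_f}$. This part of~\eqref{eq:I2P} is therefore
\begin{equation}\label{eq:I2S}
\lesssim L^{1/2}\sum_{|t_f|\lesssim T}\frac{(x/|h|)^{\vth_f}}{(\kappa+|t_f|)^{1/2}}\big|\varrho_f(|h'|)P_f\big|,
\end{equation}
where $P_f=(K_1K_2)^{-1/2}\sum_{k,l}W_1(k/K_1)W_2(l/K_2)\varrho_f'(\pm kl)$.

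\medskip\noindent\emph{The regular spectrum.}
Consider the forms with $\vth_f=0$ and $1+|t_f|\asymp T'$. By Cauchy--Schwarz, \eqref{eq:LS} and Lemma~\ref{lem:density}, they contribute to~\eqref{eq:I2S}
\[
\lesssim L^{1/2}\Big(\frac{T'^2+\kappa T}{\kappa+T'}\Big)^{1/2}\Big(T^2+\frac{(h,r)^{1/2}H^{1/2}}r\Big)^{1/2}
\lesssim x^{1/2}\Big(T+\frac{(h,r)^{1/4}H^{1/4}}{r^{1/2}}\Big).
\]
Summing over $r\ll R$, we obtain
\begin{equation}\label{eq:I2final}
\lesssim x^{1/2}RT+x^{1/2}H^{1/4}R^{1/2}\ll x^{5/6+5\delta/3}+x^{1-\delta}\ll x^{1-\delta},
\end{equation}
since $T\le x^\delta$ and $\delta\le1/16$.

\medskip\noindent\emph{The exceptional spectrum.}
Write $x/|h|=X_1X_2$, with $X_1=H/|h|$ and $X_2=x/H\le x^{1/12}$. From Lemma~\ref{lem:newform}, the bound~\eqref{eq:smooth} and the relation $\lambda_\pi(kl)=\sum_{e\mid(k,l)}\mu(e)\lambda_\pi(k/e)\lambda_\pi(l/e)$ for $(kl,r)=1$, we get $P_f\lesssim r^{-1/2}\cL_\pi^2$. By H\"older's inequality and~\eqref{eq:density} with $n=1$,
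\[
\sum_{\vth_f>0}X_2^{2\vth_f}|P_f|^2\lesssim\cM(r,1)^{2/3}\Big(1+\frac{X_2^{3/2}}r\Big)^{1/3}.
\]
We apply Cauchy--Schwarz to~\eqref{eq:I2S}, use Lemma~\ref{lem:density} with $X=X_1$, and sum over $r\asymp R'$ by H\"older's inequality and Proposition~\ref{prop:six}. The result is
\[
\lesssim x^{1/2}\big(R'+H^{1/4}R'^{1/2}\big)\big(1+x^{1/8}/R'\big)^{1/6}.
\]
This increases with $R'$, so we may replace $R'$ by $x^{(1+4\delta)/3}$. The last factor is then bounded, and we conclude as in~\eqref{eq:I2final}.
\end{proof}

\section{Application to the Titchmarsh divisor problem}\label{sec:appl}

\subsection{Primes in arithmetic progressions}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
The sum to be bounded is $\sum_{n\le y}\Lambda(n)\Delta(n-h)$. The integers within $O(x^{1-\delta})$ of $0$ or $y$ contribute $\lesssim x^{1-\delta}$. We cover the rest of $(0,y)$ by a smooth partition of unity, dyadic in the distance to the nearer endpoint. It has $O(\log x)$ members $V$, each of the kind described in~\eqref{eq:V}. It thus suffices to show that
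\[
\sum_n\Lambda(n)V(n)\Delta(n-h)\lesssim x^{1-\delta}.
\]

For $n\le x$, Heath-Brown's identity~\cite{HB} reads
\[
\Lambda(n)=\sum_{j=1}^4(-1)^{j-1}\binom4j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le x^{1/4}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
Localize the $2j$ variables smoothly to intervals $[N_i/2,2N_i]$ with $N_i\ge1$. We may assume that $x_0\ll\prod_iN_i\le2^8x$. Put
\[
N^-=x^{2\delta}/T,\qquad N^+=5x^{1/4}.
\]
If some subproduct of the $N_i$ lies in $[N^-,N^+]$, we apply Corollary~\ref{cor:II}.

Suppose that none does. Since $(N^-)^2\le N^+$, the product $S$ of those $N_i$ that are less than $N^-$ is itself less than $N^-$. The other $N_i$ exceed $N^+$. There are between one and three of them, and the corresponding variables carry smooth weights.

If there is one, then~\eqref{eq:I1} with $R=S\le x^{1/8}$ gives $\lesssim x^{3/4}$. If there are two or three, let $B_1,B_2$ be the two largest, and let $R$ be the product of all the other $N_i$. In both cases
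\[
R\ll S(x/S)^{1/3}\le x^{(1+4\delta)/3}T^{-2/3},
\]
so~\eqref{eq:I2} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\delta\in[1/20,1/16]$ such that $H=\max\{|h|,x^{11/12}\}$. Then $x^{1-\delta}=x^{4/5}H^{3/20}$, so we have to prove that $\cT_h(x)-M_h(x)\lesssim x^{1-\delta}$.

Fix a real smooth function $\omega$ on $(0,\infty)$ which vanishes on $[2,\infty)$ and satisfies $\omega(u)+\omega(1/u)=1$. For $n\ge1$ we have $\tau(n)=2\sum_{q\mid n}\omega(q/\sqrt n)$, and hence
\begin{equation}\label{eq:hyp}
\cT_h(x)=2\sum_q\int_0^x\omega\Big(\frac q{\sqrt{|t-h|}}\Big)\dd\psi(t;q,h).
\end{equation}

\subsubsection{The main term}

A comparison of Euler products gives
\[
\sum_{(q,h)=1}\frac1{\varphi(q)q^s}=\zeta(1+s)c_h(s),
\]
and $c_h(s)\lesssim1$ for $\Re s\ge-1/2$. By the symmetry of $\omega$, its Mellin transform is $1/s+O(s)$ near $s=0$. Moving the contour to $\Re s=-1/2$, we obtain for $Q>0$
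\begin{equation}\label{eq:main}
\sum_{(q,h)=1}\frac{\omega(q/Q)}{\varphi(q)}=c_h(0)(\log Q+\gamma)+c_h'(0)+O(x^\ee Q^{-1/2}).
\end{equation}
Replacing $\psi(t;q,h)$ by $\mathbf 1_{(q,h)=1}t/\varphi(q)$ in~\eqref{eq:hyp} therefore produces $M_h(x)+O(x^{3/4+\ee})$.

\subsubsection{The error term}

Let $\Omega(u)$ be either $\omega(u)$ or $u\omega'(u)$. For $t\le x$, put
\[
S_\Omega(Q,t):=\sum_q\Omega(q/Q)E(t;q).
\]
We claim that $S_\Omega(Q,t)\lesssim x^{1-\delta}$ for all $Q\le2x^{1/2}$. For $Q\le x^{1/4}$ this follows from Lemma~\ref{lem:BV}.

For larger $Q$, note that $w(u):=\Omega(u)-2\Omega(2u)+\Omega(4u)$ has compact support in $(0,\infty)$ and satisfies~\eqref{eq:mean}. The argument for~\eqref{eq:main} gives $\sum_{(q,h)=1}w(q/Q)/\varphi(q)\lesssim Q^{-1/2}$, since there is now no pole. By Theorem~\ref{thm:AP},
\[
S_\Omega(Q,t)-2S_\Omega(Q/2,t)+S_\Omega(Q/4,t)=\sum_qw(q/Q)E(t;q)\lesssim x^{1-\delta}+x^{7/8}.
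\]
Summing twice over dyadic scales proves the claim.

Finally, we integrate by parts in~\eqref{eq:hyp}. The contribution of $E(t;q)$ is
\[
2S_\omega\big(\sqrt{|x-h|},x\big)+\int_0^xS_{u\omega'}\big(\sqrt{|t-h|},t\big)\frac{\dd t}{t-h}.
\]
The integrand vanishes for $|t-h|<1/4$, so this is $\lesssim x^{1-\delta}$. Theorem~\ref{thm:main} follows. \qed

\end{document}
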